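\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tc}{\theta_{\rm cav}}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Breakdown of Supersonic Flow past Bending Walls]
{Breakdown of Two-Dimensional Steady Supersonic Euler Flow past Bending Walls at the Cavitation Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady supersonic Euler flow past a convex wall is known to be stable under perturbations of small total variation when the wall turns by less than a critical angle. We prove that stability is lost once the wall turns far enough for the gas to cavitate. For every adiabatic exponent and every such wall, an arbitrarily weak isentropic compression in the incoming flow can generate an entropy solution, with a single shock, that is deflected by an angle independent of the size of the perturbation and ends in a Riemann problem with no supersonic solution. The same happens in a uniform stream of large Mach number past a ramp of arbitrarily small slope. For the one-dimensional unsteady Euler equations, we show that every Riemann solution containing a vacuum has perturbations of arbitrarily small total variation whose velocity and temperature blow up in finite time. The solutions are constructed by prescribing a shock whose strength varies slowly on a logarithmic scale and solving for the flow behind it across the streamlines.
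\end{abstract}

\maketitle

\section{Introduction}

We study two-dimensional steady supersonic flow past a convex wall that bends so far that the gas expands to vacuum. The flow, which may be exothermically reacting, obeys
\begin{equation}\label{eq:steady}
\begin{cases}
\dv(\rho\uu)=0,\\
\dv(\rho\uu\otimes\uu)+\nabla p=0,\\
\dv\big((\rho E+p)\uu\big)=0,\\
\dv(\rho Z\uu)=-\rho Z\phi(T).
\end{cases}
\end{equation}
Here $\uu=(u,v)$ is the velocity, $p$ the pressure, $\rho$ the density, $T$ the temperature, $Z$ the fraction of unburned gas, and $E=\frac12|\uu|^2+c_vT+\tilde qZ$. The gas is ideal and polytropic:
\[
p=R\rho T=\kappa\rho^\gamma e^{S/c_v},\qquad \gamma=1+R/c_v>1,\qquad c=\sqrt{\gamma p/\rho}.
\]
All the flows constructed below have $Z\equiv0$, so our conclusions hold for every reaction rate $\phi$. The entropy condition then reads
\begin{equation}\label{eq:entropy}
\dv(\rho S\uu)\ge0.
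\end{equation}

For a supersonic state with speed $q=|\uu|$, set
\begin{equation}\label{eq:H}
\theta=-\arctan\frac vu,\quad \mu=\arcsin\frac cq,\quad
H=k\arctan(k\tan\mu)-\mu,\quad k=\sqrt{\frac{\gamma+1}{\gamma-1}}.
\end{equation}
Thus $\theta$ is the flow angle measured downward, $\mu$ is the Mach angle, and $H$ is the angle through which the state turns in a Prandtl--Meyer expansion to vacuum. The function $H$ increases with $\mu$, and we write $\mu(H)$ for its inverse. The variable $x$ is time-like exactly when $u>c$, that is, when $|\theta|+\mu<\pi/2$.

For the bending wall problem we make two assumptions:
\begin{enumerate}
\item[$\mathbf{(H_1)}$] The unperturbed incoming state $U_\infty=(u_\infty,0,p_\infty,\rho_\infty,0)$ satisfies $u_\infty>c_\infty$, and its \emph{cavitation angle} $\tc:=H(U_\infty)$ is less than $\pi/2$.
\item[$\mathbf{(H_2)}$] The wall $y=g_*(x)$ is Lipschitz, $g_*=0$ for $x\le0$, $g_*'$ is nonincreasing, and $\lim_{x\to\infty}|\arctan g_*'(x)|\ge\tc$.
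\end{enumerate}
The simplest example is a single corner of angle at least $\tc$. The bound $\tc<\pi/2$ only says that cavitation can occur along a Lipschitz graph. In $\Omega=\{x>0,\ y>g_*(x)\}$, we prescribe for $U=(u,v,p,\rho,Z)$
\begin{equation}\label{eq:ibvp}
U|_{x=0}=\bar U(y),\qquad \rho\uu\cdot\mathbf n=0\ \text{ on the wall},
\end{equation}
where $\mathbf n$ is the normal to the wall.

\begin{definition}[Entropy solutions]\label{def:sol}
A bounded function $U$ with $\rho,p\ge0$ and $Z=0$ is an entropy solution in $\Omega\cap\{x\le X\}$ if it satisfies \eqref{eq:steady}, \eqref{eq:entropy}, and \eqref{eq:ibvp} in the weak sense, with $\rho=p=\rho S=0$ in a cavity. It is \emph{piecewise Lipschitz} if it is locally Lipschitz in the open set occupied by the gas, outside finitely many closed Lipschitz arcs, each of which is a Lax shock.
\end{definition}

We use the same terms for the one-dimensional unsteady Euler equations
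\begin{equation}\label{eq:unsteady}
\rho_t+(\rho u)_x=0,\quad(\rho u)_t+(\rho u^2+p)_x=0,\quad(\rho E)_t+\big((\rho E+p)u\big)_x=0,
\end{equation}
with $E=\frac12u^2+c_vT$ and $(\rho S)_t+(\rho uS)_x\ge0$.

Away from vacuum, the wave patterns described by Courant--Friedrichs \cite{CF} have been shown to be stable by extensions of Glimm's method \cite{Glimm}. Strong shocks attached to wedges were treated in Chen--Zhang--Zhu \cite{CZZ}. Strong rarefaction waves were treated in Lewicka \cite{Lewicka} for the Cauchy problem, and in Zhang \cite{Zhang} for potential flow over a bending wall. Our starting point is the theorem of Chen--Kuang--Zhang \cite[Theorem 8.1]{CKZ} for \eqref{eq:steady}. It states that, if the wall turns by less than a critical angle, then perturbations of small total variation generate global supersonic entropy solutions which stay close to the rarefaction curve. For large incoming Mach numbers, their critical angle is $\tc$.

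Much less is known when vacuum is present. Liu--Smoller \cite{LS} observed that Glimm's interaction estimates degenerate there. For isentropic gas dynamics, this does not affect the amplitude: the invariant regions contain the vacuum and lead to global bounded entropy solutions \cite{DiPerna,LPS}. Rarefaction waves with vacuum are stable in an integral sense (Chen--Chen \cite{CC}), and shock-free steady potential flows with vacuum were constructed in \cite{CQ,WX}. For the full system \eqref{eq:unsteady}, classical solutions are bounded in terms of their data when the entropy has finite variation (Chen--Young--Zhang \cite{CYZ}), while the large-data theorems of Liu \cite{Liu} and Temple \cite{Temple} require $\gamma-1$ times the total variation to be small. Blow-up for large data was found by Jenssen \cite{Jenssen} for a model system; see also the survey \cite{Bressan}.

On the physical side, Gandel'man--Frank-Kamenetskii \cite{GFK} and Sakurai \cite{Sakurai} described a shock that accelerates without bound as it reaches the edge of a gas; see Zababakhin \cite{Zab} for other forms of cumulation. In those self-similar flows the shock is infinitely strong from the outset. To our knowledge, it was not known whether a \emph{small} perturbation of an expansion into vacuum can have a large effect on the velocity.

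We show that it can. The following results hold for every $\gamma>1$.
\begin{enumerate}
\item[(a)] Under $\mathbf{(H_1)}$--$\mathbf{(H_2)}$, there are isentropic incoming flows, arbitrarily close to $U_\infty$ in $BV$, for which the gas turns past the direction of the cavity boundary by a fixed angle. At a finite distance, the flow meets a Riemann problem with no solution satisfying $u>c$. For large incoming Mach numbers, the required shock deflection even exceeds the detachment angle (Theorem \ref{thm:wall}).
\item[(b)] The same breakdown occurs in a uniform stream past a ramp of arbitrarily small slope, once the Mach number is large (Theorem \ref{thm:ramp}). A slender wall therefore need not cause a small disturbance uniformly in the Mach number. This should be compared with the hypersonic similarity law \cite{CKXZ}, in which the product of slope and Mach number is kept fixed.
\item[(c)] For \eqref{eq:unsteady}, the velocity admits no bound in terms of the total variation and the upper and lower bounds of the data (Theorem \ref{thm:inflation}). Every Riemann datum that opens a vacuum has perturbations of arbitrarily small total variation for which the velocity and the temperature blow up in finite time (Theorem \ref{thm:blowup}).
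\end{enumerate}
All these solutions are exact and piecewise Lipschitz. The perturbations are specially designed, and we do not address uniqueness in wider classes of weak solutions.

The mechanism is as follows. Near the vacuum the sound speed is so small that a shock with a negligible velocity jump can have a very large pressure ratio. As such a shock strengthens, it leaves behind a layer across which the entropy rises by as much as we wish. A compression wave that follows the shock through this layer is amplified, provided that it is not reflected. We suppress the reflection by spreading the rise of the entropy over many length scales.

The construction has two steps. First, we prescribe the strength of the shock and solve for the flow behind it, using the stream function as the time variable. Second, we continue this flow across the streamlines to the inflow line, where it becomes a weak monotone simple wave. Recovering the data from a prescribed shock is a classical idea. It underlies the inverse piston problem (see Li--Wang \cite{LW}), and was used by Cialdea--Shkoller--Vicol \cite{CSV} to generate the Guderley implosion from shock-free data. Our gradient estimates rest on the Riccati equations of Lax \cite{Lax}.

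In \S2 we put \eqref{eq:steady} and \eqref{eq:unsteady} into a common form and describe the shocks. The background flows are given in \S3. The two steps of the construction occupy \S4 and \S5. The steady theorems are proved in \S6 and the unsteady ones in \S7. Lemma \ref{lem:form} is proved in \S8.

\section{Lagrangian Formulation and Shock Waves}

\subsection{Characteristic form}
In the \emph{steady case}, all flows have the Bernoulli constant $\frac12q^2+\frac{c^2}{\gamma-1}$ of the incoming state. This constant is preserved across shocks, and so $q$ and $c$ are functions of $H$. We use the coordinates
\[
t=x,\qquad dm=\rho u\,dy-\rho v\,dx.
\]
In the \emph{unsteady case}, we set
\[
dm=\rho u\,dt-\rho\,dx,\qquad\theta=u,\qquad H=\frac{2c}{\gamma-1}.
\]
In both cases $m$ will increase away from the vacuum. With $S_\infty$ the entropy of the unperturbed gas, define
\[
w=H+\theta,\qquad r=H-\theta,\qquad b=(S-S_\infty)/R.
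\]
Then $p=e^{-b}p_0(H)$ and $\rho=e^{-b}\rho_0(H)$, where $p_0$ and $\rho_0$ increase with $H$ and vanish at $H=0$. Put
\[
\begin{array}{llll}
n=\dfrac{\cos(\theta+\mu)}{\rho c},&\tilde n=\dfrac{\cos(\theta-\mu)}{\rho c},&f=\dfrac{\sin\mu\cos\mu}{\gamma}&\text{(steady)},\\[3mm]
n=\dfrac1{\rho c},&\tilde n=\dfrac1{\rho c},&f=\dfrac c\gamma&\text{(unsteady)}.
\end{array}
\]
Here $n$ and $\tilde n$ are functions of $(w,r,b)$, and $f=f(H)$. Let $\cO$ be the open set of pairs $(w,r)$ with $H>0$ and, in the steady case, $u>c$.

\begin{lemma}\label{lem:form}
For Lipschitz flows with $(w,r)\in\cO$, the Euler equations are equivalent to $b=b(m)$ and
\begin{equation}\label{eq:sys}
w_m-nw_t=f(H)\,b_m,\qquad r_m+\tilde nr_t=f(H)\,b_m.
\end{equation}
Moreover, in $\cO$,
\begin{equation}\label{eq:gnl}
dH=f\,(d\log p+db),\qquad n,\tilde n,f>0,\qquad n_w<0,\qquad\tilde n_r<0.
\end{equation}
\end{lemma}

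We regard $m$ as the time variable in \eqref{eq:sys}. The \emph{$w$-characteristics} are the curves $dt/dm=-n$, and the \emph{$r$-characteristics} are the curves $dt/dm=\tilde n$. Write $D=\partial_m-n\partial_t$ and $\tilde D=\partial_m+\tilde n\partial_t$. Differentiating \eqref{eq:sys} in $t$ gives
\begin{align}
Dw_t&=(n_ww_t+n_rr_t)\,w_t+\tfrac12f'b_m(w_t+r_t),\label{eq:wt}\\
\tilde Dr_t&=-(\tilde n_ww_t+\tilde n_rr_t)\,r_t+\tfrac12f'b_m(w_t+r_t).\label{eq:rt}
\end{align}

Suppose that locally Lipschitz solutions of \eqref{eq:sys}, with values in a compact subset of $\cO$, are joined continuously or along Lax shocks. The result is a weak solution of the Lagrangian conservation laws, since finitely many singular points are removable. The map back to the physical plane is then locally bi-Lipschitz, and yields an entropy solution there; {\it cf.}\ Wagner \cite{W}.

\subsection{Shock waves}
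Consider a shock of the same family as the $w$-characteristics, with upstream state $V\in\cO$, upstream entropy $b=0$, and pressure ratio $e^s$, $s\ge0$. By the Rankine--Hugoniot relations \cite{CF}, the density ratio, the upstream normal Mach number, and the downstream value of $b$ are
\[
\varrho=\frac{(\gamma+1)e^s+\gamma-1}{(\gamma-1)e^s+\gamma+1},\quad
M_n=\sqrt{\frac{(\gamma+1)e^s+\gamma-1}{2\gamma}},\quad
B(s)=\frac{s-\gamma\log\varrho}{\gamma-1}.
\]
The sound speed is multiplied by $(e^s/\varrho)^{1/2}$. We have $1\le\varrho<k^2$, $B(0)=0$, $B'\ge0$, and $B(s)\to\infty$ as $s\to\infty$.

The jump $\Delta$ of $\theta$ and the slope $dt/dm=-\sigma$ of the shock are as follows, with $\rho,c,\theta,\mu$ evaluated upstream. In the unsteady case,
\[
\Delta=cM_n(1-1/\varrho),\qquad\sigma=\frac1{\rho cM_n}.
\]
In the steady case, with $\beta$ the angle between the shock and the upstream flow,
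\begin{equation}\label{eq:oblique}
\sin\beta=M_n\sin\mu,\qquad\tan\beta=\varrho\tan(\beta-\Delta),\qquad\sigma=\frac{\cos(\theta+\beta)}{\rho cM_n}.
\end{equation}
Denote the downstream state by $(\hat w(s,V),\hat r(s,V))$. It equals $V$ at $s=0$.

Fix a number $\theta_0$, with $0\le\theta_0<\pi/2$ in the steady case. Define the set of nearly vacuous states
\[
\cV_h=\{V:\ 0<H<h,\ |\theta-\theta_0|<h\}.
\]

\begin{lemma}\label{lem:shock}
Given $s_1>0$, let $h$ be sufficiently small. Then $\hat w,\hat r$, and $\sigma>0$ are smooth on $[0,s_1]\times\cV_h$, and $(\hat w,\hat r)\in\cO$. With $f$ and $n$ evaluated downstream,
\begin{equation}\label{eq:shock}
\partial_s\hat w-fB'(s)>0\ \text{ for }s\ge0,\qquad\sigma>n\ \text{ for }s>0.
\end{equation}
Furthermore, $(\hat w,\hat r)\to(\theta_0,-\theta_0)$ as $h\to0$, uniformly in $(s,V)$.
\end{lemma}

\begin{proof}
Since $s\le s_1$, the downstream sound speed and the quantities $\Delta$ and $\beta$ tend to zero with $h$. This gives the smoothness, the inclusion in $\cO$, and the limit.

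By \eqref{eq:gnl}, $\partial_s\hat w-fB'=f+\partial_s\Delta$. The function $M_n(1-1/\varrho)$ has a positive derivative on $[0,s_1]$, so $\partial_s\Delta>0$ in the unsteady case. In the steady case, $\Delta/\sin\mu$ is a smooth function of $(s,\sin\mu)$ that equals $M_n(1-1/\varrho)$ at $\mu=0$. Hence $\partial_s\Delta>0$ for small $h$ as well.

The inequality $\sigma>n$ is the Lax condition that the downstream normal velocity is subsonic.
\end{proof}

\begin{lemma}\label{lem:deflection}
Every steady shock with $s>0$ satisfies $\Delta<\arcsin(1/\gamma)$. If the downstream state is supersonic, then $\Delta$ is also less than the downstream value of $H$.
\end{lemma}

\begin{proof}
Let $\beta'=\beta-\Delta$. Under the constraint $\tan\beta=\varrho\tan\beta'$, the maximum of $\beta-\beta'$ is $\arcsin\frac{\varrho-1}{\varrho+1}$. This is less than $\arcsin\frac{k^2-1}{k^2+1}=\arcsin\frac1\gamma$.

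If the downstream state is supersonic, its Mach angle exceeds $\beta'$, because its normal velocity is subsonic. Using $k\arctan z\ge\arctan(kz)$ for $z\ge0$, we find downstream that
\[
H>k\arctan(k\tan\beta')-\beta'\ge\arctan(k^2\tan\beta')-\beta'>\beta-\beta'=\Delta.\qedhere
\]
\end{proof}

\section{Strong Rarefaction Waves with Cavitation}

We now describe the flows to be perturbed. Below, $(w_\infty,r_\infty)$ and $H_\infty$ refer to the unperturbed gas.

\begin{definition}\label{def:mono}
A flow defined for $t\le t_*$ is \emph{monotone beyond} $m_*$ if, in $\{m\ge m_*,\ t\le t_*\}$, it is Lipschitz and satisfies
\[
b=0,\qquad w_t\ge0,\qquad r_t\le0,\qquad r=r_\infty\ \text{ for }t\le0.
\]
\end{definition}

\begin{lemma}\label{lem:background}
Assume $\mathbf{(H_1)}$--$\mathbf{(H_2)}$, and let $m=0$ on the wall. The flow with $\bar U=U_\infty$ is a simple wave with $w\equiv\tc$, and it is monotone beyond every $m_*>0$ for every $t_*$. On each line $m=m_*>0$, $H$ takes every value in $(0,\tc]$. Moreover, there is $\delta_0>0$ such that
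\begin{equation}\label{eq:rect}
[\tc,\tc+\delta_0]\times(-\tc,\,r_\infty+\delta_0]\subset\cO.
\end{equation}
\end{lemma}

\begin{proof}
On the curve $w=\tc$, $0<H\le\tc$, we have $\theta\ge0$ and
\[
\theta+\mu=\tc+2\mu-k\arctan(k\tan\mu).
\]
This is a convex function of $\mu\in[0,\mu_\infty]$, so it is at most $\max\{\tc,\mu_\infty\}<\pi/2$. By uniform continuity, \eqref{eq:rect} follows.

Suppose that the wall has turned by an angle $\theta<\tc$ at $x=x_0$; at a corner, all intermediate angles are included. Assign the state $(w,r)=(\tc,\tc-2\theta)$ to the half-line $t=x_0+\tilde nm$, $m>0$. Since $\tilde n_r<0$, and $\tilde n\to\infty$ as $H\to0$, these half-lines simply cover $\{m>0\}$. They define a solution of \eqref{eq:sys} with $-1/(m|\tilde n_r|)\le r_t\le0$. In $\{m\ge m_*,\ t\le t_*\}$, we have $H\ge H(t_*,m_*)>0$, so the solution is Lipschitz there. If the wall turns by more than $\tc$, the region between the wall and the streamline $m=0$ is a cavity.
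\end{proof}

In the unsteady case, let a constant state occupy $x<0$ at $t=0$, next to vacuum. The background flow is then the centered rarefaction wave
\begin{equation}\label{eq:fan}
w\equiv w_\infty,\qquad H=\bar H(t,m),\qquad a(\bar H)=\min\{m/t,\ a(H_\infty)\}\quad(t>0),
\end{equation}
where $a(H)=\rho_0(H)c$, and $\bar H=H_\infty$ for $t\le0$. It is also monotone beyond every $m_*>0$, and its edge moves along $x=w_\infty t$.

\section{Construction of the Flow behind the Shock}

Fix $\theta_0$ as in \S2.2, a target $H_*>0$, and a small amplitude $\delta\in(0,H_*)$. In the steady case, assume that
\begin{equation}\label{eq:target}
\theta_0+H_*+\mu(H_*)<\pi/2.
\end{equation}

\subsection{Choice of the final profile}
Let $f_0=\min\{f(H):\delta/4\le H\le H_*\}>0$, and define
\begin{equation}\label{eq:W}
W(s)=\theta_0+\frac\delta2(1+e^{-s})+\frac{f_0}2B(s).
\end{equation}
Since $W(0)=\theta_0+\delta$ and $B$ is unbounded, there is a first $s_1>0$ with
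\[
W(s_1)=\theta_0+2H_*.
\]
On $[0,s_1]$ we have $\delta/2\le W-\theta_0\le2H_*$. Note that $s_1$ is chosen before $h$.

\begin{lemma}\label{lem:profile}
There is $h>0$, depending only on $\gamma,\theta_0,H_*$, and $\delta$, such that Lemma {\rm\ref{lem:shock}} applies and the following hold for all $V\in\cV_h$ and $s\in[0,s_1]$. We have $\hat w(s,V)<W(s)$, the segment
\[
\Sigma(s,V)=[\hat w(s,V),W(s)]\times\{\hat r(s,V)\}
\]
lies in $\cO$, and
\begin{equation}\label{eq:sub}
f\Big(\frac{W(s)+\hat r(s,V)}2\Big)B'(s)-W'(s)\ge\frac\delta2e^{-s_1}.
\end{equation}
\end{lemma}

\begin{proof}
As $h\to0$, we have $(\hat w,\hat r)=(\theta_0,-\theta_0)+o(1)$, so $\hat w<W$. On $\Sigma$ we have $0<H\le H_*+o(1)$ and $\theta=\theta_0+H+o(1)$. Thus $\Sigma\subset\cO$ by \eqref{eq:target}. The argument of $f$ in \eqref{eq:sub} is within $o(1)$ of $[\delta/4,H_*]$, so $f\ge f_0/2$ there. Now \eqref{eq:sub} follows from \eqref{eq:W} and $B'\ge0$.
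\end{proof}

\subsection{The flow in a wedge}
Let $\cK\subset\cV_h$ be compact, and let $P=(t_*,m_*)$. Let $V(t,m)$ be a function with Lipschitz constant $L$ in $\{t\le t_*,\ m\ge m_*\}$ and with $V(P)\in\cK$. It represents the gas ahead of the shock.

For two small parameters $\eta$ and $\ell$, prescribe the strength of the shock by
\begin{equation}\label{eq:strength}
\zeta=m-m_*+\ell,\qquad s(m)=s_1-\eta\log(\zeta/\ell),\qquad m_*\le m\le m_1,
\end{equation}
where $m_1$ is defined by $s(m_1)=0$. We always take $\ell$ so small that
\begin{equation}\label{eq:ell}
L\zeta\le L\ell e^{s_1/\eta}\le\eta^2.
\end{equation}
The shock $t=\chi(m)$ is defined by
\[
\chi'=-\sigma\big(s(m),V(\chi,m)\big),\qquad\chi(m_*)=t_*.
\]
In physical time, it starts with zero strength at $O=(\chi(m_1),m_1)$ and reaches the strength $s_1$ at $P$. Behind it lies the wedge
\[
\cW=\{m_*\le m\le m_1,\ \chi(m)\le t\le t_*\}.
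\]
In $\cW$, we solve \eqref{eq:sys} with $b=B(s(m))$ and the boundary conditions
\begin{equation}\label{eq:bc}
\begin{cases}
(w,r)=(\hat w,\hat r)\big(s(m),V(\chi(m),m)\big)&\text{on }t=\chi(m),\\
w=W(s(m))&\text{on }t=t_*.
\end{cases}
\end{equation}

In this subsection, $C$, $C_i$, and $c_i$ denote positive constants that depend on $\cK$ and on the choices in \S4.1, but not on $\eta,\ell,L$, or $V$.

\begin{proposition}\label{prop:wedge}
If $\eta$ is sufficiently small and \eqref{eq:ell} holds, then \eqref{eq:sys} and \eqref{eq:bc} have a solution in $\cW$ with values in a fixed compact subset of $\cO$, such that:
\begin{enumerate}
\item[\rm(i)] $w$ is nondecreasing in $t$ and locally Lipschitz in $\cW\setminus\{P,O\}$;
\item[\rm(ii)] $r$ is Lipschitz in $\cW$, and
\[
|r-\hat r(s(m),V(P))|\le C\eta,\qquad(t_*-t)|r_t|\le C\eta.
\]
\end{enumerate}
The diameter of $\cW$ is at most $C\ell e^{s_1/\eta}$. For fixed $\eta$ and $\ell$, the Lipschitz bounds are uniform in $V$.
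\end{proposition}

\begin{proof}
The bound on the diameter follows from $\sigma\le C$. By \eqref{eq:ell}, $|V-V(P)|\le C\eta^2$ on the shock. We divide the rest of the proof into five steps.

\smallskip
{\bf 1.} {\it Regularization.} First suppose that $V$ is smooth. On a short interval $[s_1-\nu,s_1]$, replace $W$ by the affine function that joins $W(s_1-\nu)$ to $\hat w(s_1,V(P))$. This makes the data continuous at $P$. On that interval $W'$ is negative and large, so \eqref{eq:sub} still holds.

By \eqref{eq:shock}, characteristics of both families enter $\cW$ through the shock as $m$ increases. Through $t=t_*$, the $w$-characteristics enter and the $r$-characteristics leave. Thus \eqref{eq:bc} prescribes each unknown exactly where its characteristics enter. The method of characteristics (see \cite{LY}) gives a local Lipschitz solution, which is smooth outside the two $w$-characteristics issuing from the corners of the data. It can be continued in $m<m_1$ as long as its values stay in a compact subset of $\cO$ and its gradient stays bounded.

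Let $\cK'\subset\cO$ be a compact neighborhood of the union of the segments $\Sigma(s,V')$ over $s\in[0,s_1]$ and $V'\in\cK$. Set
\[
Y=\zeta w_t,\qquad Q=\zeta r_t.
\]
We assume that, up to some value of $m$,
\begin{equation}\label{eq:boot}
(w,r)\in\cK',\qquad Y>0,\qquad|Q|\le1,
\end{equation}
and we improve these bounds. By Step 2, they hold near $P$.

\smallskip
{\bf 2.} {\it The shock.} We have $s_m=-\eta/\zeta$ and $b_m=-\eta B'/\zeta$. Differentiate \eqref{eq:bc} along the shock, eliminate $w_m$ and $r_m$ by \eqref{eq:sys}, and use \eqref{eq:ell}. This gives
\[
(\sigma-n)Y=\eta(\partial_s\hat w-fB')+O(\eta^2),\qquad
(\sigma+\tilde n)Q=\eta(\partial_s\hat r-fB')+O(\eta^2).
\]
By \eqref{eq:shock} and compactness,
\begin{equation}\label{eq:onshock}
Y\ge c_1\eta,\qquad|Q|\le C\eta\qquad\text{on the shock}.
\end{equation}
Also, $Y$ is bounded there outside any neighborhood of $O$. On $t=t_*$, we find in the same way that
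\begin{equation}\label{eq:ontop}
nY=\eta\,(fB'-W').
\end{equation}

\smallskip
{\bf 3.} {\it The $r$-characteristics.} Trace the $r$-characteristic through a point $(t,m)\in\cW$ back to the shock, which it meets at $(t',m')$. Let $\zeta'$ be the value of $\zeta$ there. Then
\[
m-m'\le C(t_*-t')\le C(m'-m_*),
\]
so $\zeta'\le\zeta\le C\zeta'$. Hence $s$ and $b$ vary by at most $C\eta$ along the characteristic, and \eqref{eq:sys} yields
\begin{equation}\label{eq:rclose}
|r-\hat r(s(m),V(P))|\le C\eta.
\end{equation}
Next, $\tilde Dw=(n+\tilde n)w_t+fb_m$. Since $w$ is bounded and $w_t>0$, we obtain $\int w_t\,dm\le C$ along the characteristic. By \eqref{eq:rt} and \eqref{eq:boot},
\[
|\tilde Dr_t|\le C\Big(w_t+\frac1{\zeta'}\Big)|r_t|+\frac{C\eta}{\zeta'}\,w_t.
\]
Gronwall's inequality and \eqref{eq:onshock} now give
\begin{equation}\label{eq:Q}
|Q|\le C_2\eta.
\end{equation}
No upper bound on $Y$ was used in this step.

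\smallskip
{\bf 4.} {\it The $w$-characteristics.} By \eqref{eq:ontop}, \eqref{eq:rclose}, and \eqref{eq:sub}, we have $Y\ge c_1\eta$ also on $t=t_*$, after decreasing $c_1$. Equation \eqref{eq:wt} reads
\[
\zeta DY=Y+n_wY^2+n_rQY-\tfrac12\eta f'B'\,(Y+Q).
\]
At $Y=c_1\eta/2$, the right side is at least $c_1\eta/2-C\eta^2>0$ by \eqref{eq:Q}. Hence
\begin{equation}\label{eq:Y}
Y\ge c_1\eta/2\qquad\text{in }\cW.
\end{equation}
Since $n_w<0$, it follows for small $\eta$ that $\zeta DY\le2Y-c_3Y^2$. If the characteristic enters $\cW$ at $\zeta=\zeta'$ with $Y=Y'$, then integration gives
\begin{equation}\label{eq:Yup}
\frac1Y\ge\frac{c_3}2\Big(1-\frac{\zeta'^2}{\zeta^2}\Big)+\frac{\zeta'^2}{\zeta^2}\,\frac1{Y'}.
\end{equation}

\smallskip
{\bf 5.} {\it Conclusion.} By \eqref{eq:Y}, $w(t,m)$ lies between its two boundary values for the same $m$. Together with \eqref{eq:rclose}, this keeps the solution in the interior of $\cK'$ when $\eta$ and $\nu$ are small. So \eqref{eq:boot} is improved, and \eqref{eq:Yup} shows that the solution exists for all $m<m_1$.

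Consider a point at distance at least $d$ from both $P$ and $O$. Either its $w$-characteristic enters $\cW$ at distance at least $d/2$ from both points, where $Y'$ is bounded, or this characteristic has length at least $d/2$. In both cases, \eqref{eq:Yup} bounds $Y$ independently of small $\nu$. The solution therefore extends to $m=m_1$.

None of the estimates involves higher derivatives of $V$. We may thus let $\nu\to0$, approximate a Lipschitz $V$ by smooth functions, and pass to the limit by the Arzel\`a--Ascoli theorem. Finally, (ii) follows from \eqref{eq:rclose}, \eqref{eq:Q}, and $t_*-t\le C\zeta$.
\end{proof}

\section{Continuation to the Incoming Flow}

Beyond $m=m_1$, the gas has not crossed the shock, and $b=0$.

\begin{lemma}\label{lem:extension}
Let $\cR\subset\cO$ be a compact rectangle in the $(w,r)$-plane. There are $c_0,C>0$, depending only on $\cR$, with the following property. Let data with values in $\cR$ be given on $\{m=m_1,\ t\le t_*\}$. Assume that $w$ is nondecreasing, $r$ is Lipschitz, and $(t_*-t)r_t\le c_0$.

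Then \eqref{eq:sys} with $b=0$ has a solution in $\{m\ge m_1,\ t\le t_*\}$ that takes these data, has values in $\cR$, and has $w$ constant on $t=t_*$. It is locally Lipschitz for $m>m_1$, and up to those points of $m=m_1$ near which the data are Lipschitz. Moreover,
\begin{equation}\label{eq:oleinik}
0\le w_t\le\frac C{m-m_1},\qquad r_t\ge-\frac C{m-m_1},
\end{equation}
and $r_t$ keeps its sign along each $r$-characteristic.
\end{lemma}

\begin{proof}
First take smooth data, and impose $w=w(t_*,m_1)$ on $t=t_*$. Since $w$ and $r$ are constant along their characteristics, the solution stays in $\cR$. Choose positive functions $\alpha,\tilde\alpha$ on $\cR$ with
\[
\partial_r\log\alpha=\frac{n_r}{n+\tilde n},\qquad\partial_w\log\tilde\alpha=\frac{\tilde n_w}{n+\tilde n}.
\]
We have $Dr=-(n+\tilde n)r_t$ and $\tilde Dw=(n+\tilde n)w_t$. So \eqref{eq:wt}--\eqref{eq:rt} become Lax's equations
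\begin{equation}\label{eq:lax}
D(\alpha w_t)=-\frac{|n_w|}\alpha(\alpha w_t)^2,\qquad
\tilde D(\tilde\alpha r_t)=\frac{|\tilde n_r|}{\tilde\alpha}(\tilde\alpha r_t)^2.
\end{equation}
The $w$-characteristics enter with $w_t\ge0$. Thus \eqref{eq:oleinik} holds and the signs are preserved. Also, $w_t$ and the negative part of $r_t$ are bounded by a constant times their entering values.

An $r$-characteristic that starts at $(t,m_1)$ leaves through $t=t_*$ before $m-m_1$ exceeds $C(t_*-t)$. For small $c_0$, a positive value of $\tilde\alpha r_t$ can therefore at most double along it. This gives global existence. General data are handled by approximation, using the same bounds.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\theta_0,H_*,\delta,s_1$, and $h$ be as in \S4.1. Let $\cK\subset\cV_h$ be compact, let
\[
\cR=[w_\infty,\theta_0+\delta]\times[r_1,r_2]\subset\cO,
\]
and let $L,d,t_*>0$. Choose $\eta$, and then $\ell$, sufficiently small, depending only on these quantities.

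Let $V$ be a piecewise Lipschitz entropy solution for $t\le t_*$ that is monotone beyond $m_*$. Assume that $V(t_*,m_*)\in\cK$, and that, for $m\ge m_*$, $V$ has Lipschitz constant $L$, takes values in $\cR$, and satisfies $r_1+d\le r\le r_2-d$. Then there is a piecewise Lipschitz entropy solution for $t\le t_*$ such that:
\begin{enumerate}
\item[\rm(i)] It equals $V$ in $\{m\le m_1\}\setminus\cW$, and has one additional shock, $t=\chi(m)$.
\item[\rm(ii)] For $m\ge m_1$, it satisfies $b=0$, $(w,r)\in\cR$, and $w_t\ge0$.
\item[\rm(iii)] On $\{t=0,\ m\ge m_*\}$, it is Lipschitz, $b=0$, $r=r_\infty$, and $w$ is a nondecreasing function of $m$ with values in $[w_\infty,\theta_0+\delta]$.
\item[\rm(iv)] As $m\downarrow m_*$ on $t=t_*$,
\[
w\to\theta_0+2H_*,\qquad r\to\hat r(s_1,V(P)),\qquad b\to B(s_1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\ell$ so small that $\cW\subset\{t>0\}$, and replace $V$ in $\cW$ by the solution of Proposition \ref{prop:wedge}. By \eqref{eq:bc}, the curve $t=\chi(m)$ is a Lax shock, and (iv) holds.

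Consider the resulting trace on $m=m_1$, where $s=0$ and $b=0$. The component $w$ is nondecreasing for $t<\chi(m_1)$ and for $t>\chi(m_1)$. It cannot jump down at $O$, because in $\cW$ it is at least its value on the shock, which tends to that of $V$ at $O$. It ends at $W(0)=\theta_0+\delta$.

The component $r$ is continuous at $O$ and Lipschitz. It satisfies $r_t\le0$ before $O$. After $O$, it satisfies $(t_*-t)r_t\le C\eta$ and is within $C\eta$ of its value for $V(P)$. For small $\eta$, Lemma \ref{lem:extension} therefore applies and defines the solution for $m\ge m_1$. This gives (i) and (ii).

The $r$-characteristics that meet $t=0$ in $m>m_1$ start on $m=m_1$ at negative times, so they carry $r=r_\infty$. Finally, $w_m=nw_t\ge0$, and $w$ is constant on $t=0$ for large $m$. This proves (iii).
\end{proof}

\section{Breakdown of the Supersonic Flow}

Let $H^\sharp=H^\sharp(\theta_0)$ be the positive root of
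\[
\theta_0+H^\sharp+\mu(H^\sharp)=\pi/2.
\]
By a \emph{solution} of the Riemann problem with lower state $V_-$ and upper state $V_+$, we mean the usual self-similar configuration. It consists of one wave (a shock or a centered rarefaction) into $V_-$ and one into $V_+$, separated by a contact discontinuity or a cavity.

\begin{lemma}\label{lem:riemann}
Let $H^\sharp/2<H_*<H^\sharp$, and fix $\delta$ and $s_1$ as in \S4.1. Let $V_-\in\cV_{h'}$ have $b=0$, and let $V_+$ be the state
\[
(w,r,b)=\big(\theta_0+2H_*,\ \hat r(s_1,V_-),\ B(s_1)\big).
\]
If $h'$ is sufficiently small, the Riemann problem has no solution with $u>c$. If also $2H_*>\arcsin(1/\gamma)$, it has no solution even when subsonic states are allowed behind the shocks.
\end{lemma}

\begin{proof}
Let $h'\to0$. The pressure of $V_+$ tends to $e^{-B(s_1)}p_0(H_*)>0$. The pressure behind any wave into $V_-$ is at most $p_-+\rho_-q_-^2$, which tends to zero. So the wave into $V_+$ must be a rarefaction, behind which $H=o(1)$. Since $w$ is constant across it, the upper gas leaves at the angle $\theta=\theta_0+2H_*+o(1)$.

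The lower gas must then be turned downward by at least $2H_*+o(1)$. This requires a shock, with deflection $\Delta=2H_*+o(1)$. If $2H_*>\arcsin(1/\gamma)$, Lemma \ref{lem:deflection} shows that no such shock exists.

In general, suppose that $u>c$ behind the shock. By the same lemma, the downstream state has $H>\Delta$, and so
\[
\pi/2>\theta+\mu\ge\theta_0+\Delta+\mu(\Delta)+o(1).
\]
This contradicts $2H_*>H^\sharp$.
\end{proof}

\begin{theorem}[Breakdown at the cavitation angle]\label{thm:wall}
Let $\gamma>1$, assume $\mathbf{(H_1)}$--$\mathbf{(H_2)}$, and fix $H_*$ with $\frac12H^\sharp(\tc)<H_*<H^\sharp(\tc)$. For every $\varepsilon>0$, there is a Lipschitz incoming flow $\bar U$, with $\bar Z=0$ and with the entropy and Bernoulli constant of $U_\infty$, such that
\begin{equation}\label{eq:small}
\|\bar U-U_\infty\|_\infty+TV.\{\bar U\}<\varepsilon
\end{equation}
and the following holds. For some $X>0$, problem \eqref{eq:steady} and \eqref{eq:ibvp} has a piecewise Lipschitz entropy solution for $0\le x\le X$ with these properties:
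\begin{enumerate}
\item[\rm(i)] It satisfies $u>c$ in the gas and contains exactly one shock.
\item[\rm(ii)] At the end point of the shock on $x=X$, the traces $V_-$ from below and $V_+$ from above satisfy
\[
|\theta_--\tc|+H_-+|\theta_+-\tc-H_*|+|H_+-H_*|<\varepsilon.
\]
\item[\rm(iii)] The Riemann problem $(V_-,V_+)$ has no solution with $u>c$. If $2H_*>\arcsin(1/\gamma)$, it has no solution at all.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be the flow of Lemma \ref{lem:background}, and set $\theta_0=w_\infty=\tc$. Choose $\delta<\min\{\delta_0,H_*\}$ so small that every monotone profile with $b=0$, $r=r_\infty$, and $\tc\le w\le\tc+\delta$ satisfies \eqref{eq:small}. This fixes $s_1$ and $h$.

By Lemma \ref{lem:background}, we can choose $P=(X,m_*)$ with $H(P)$ as small as we please. Since $\theta(P)=\tc-H(P)$, we may arrange that $V(P)\in\cV_{h'}$ for any given $h'\le h$. Take $h'$ so small that Lemma \ref{lem:riemann} applies and that $V_-=V(P)$ and the state $V_+$ of that lemma satisfy (ii).

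Now apply Proposition \ref{prop:main}, with $\cK=\{V(P)\}$ and a rectangle $\cR$ contained in \eqref{eq:rect}. The flow is unchanged for $m\le m_*$, so the conditions at the wall and at the cavity are satisfied. Part (iii) of the proposition gives the incoming flow, and part (iv) identifies the upper trace with $V_+$.
\end{proof}

\begin{theorem}[Breakdown on slender ramps]\label{thm:ramp}
Let $\gamma>1$, and fix $H_*$ with $\frac12H^\sharp(0)<H_*<H^\sharp(0)$. For every $\varepsilon>0$, there is $M_0$ with the following property. For each uniform stream of Mach number at least $M_0$, there is a $C^{1,1}$ wall $y=g(x)$ with
\[
g=0\ \text{ for }x\le0,\qquad g'\text{ nondecreasing},\qquad0\le g'\le\varepsilon,
\]
and a piecewise Lipschitz entropy solution past it, for $0\le x\le X$, with one shock and $u>c$. On $x=X$, the flow angle $\arctan(v/u)$ exceeds $H_*-\varepsilon$ at some points, and conclusion {\rm(iii)} of Theorem {\rm\ref{thm:wall}} holds at the end point of the shock.
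\end{theorem}

\begin{proof}
Take $\theta_0=0$, let $\delta$ be small, and let $V$ be the uniform stream, defined for all $m\in\mathbb R$. Then $w_\infty=r_\infty=H_\infty$. The smallness conditions in Lemmas \ref{lem:profile} and \ref{lem:riemann} involve only dimensionless quantities, so they hold for all large Mach numbers. Apply Proposition \ref{prop:main} with $\cR=[H_\infty,\delta]\times[H_\infty/2,\delta]$.

Choose $m_2>m_1$ so large that the $r$-characteristics from $\cW$ leave through $t=t_*$ before reaching $m=m_2$. On the streamline $m=m_2$, we then have $r=r_\infty$. Hence $\theta=(w-w_\infty)/2$ is Lipschitz and nondecreasing there, with values in $[0,\delta/2]$. Also, for some $t_0$, the flow is uniform in $\{m\le m_2,\ t\le t_0\}$.

Take this streamline as the wall, keep the part $m\le m_2$ of the flow, move the origin to $(t_0,m_2)$, and reflect $y$ to $-y$. The conclusions follow from Proposition \ref{prop:main}(iv) and Lemma \ref{lem:riemann}.
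\end{proof}

\begin{remark}\label{rem:numbers}
{\rm The condition $2H_*>\arcsin(1/\gamma)$ gives a breakdown that does not depend on the choice of the $x$-axis. It can always be met in Theorem \ref{thm:ramp}, and it can be met in Theorem \ref{thm:wall} when $\tc$ is small. Indeed, $H\ge(k-1)\mu$ by \eqref{eq:H}, so $H+\mu\le kH/(k-1)<2\gamma H$. Therefore
\[
2H^\sharp(0)>\frac{\pi}{2\gamma}\ge\arcsin\frac1\gamma.
\]
For $\gamma=1.4$, one finds $H^\sharp(0)\approx73^\circ$. In that case, $\mathbf{(H_1)}$ holds for Mach numbers at least $2.6$, and the condition can be met in Theorem \ref{thm:wall} for Mach numbers at least $4.2$.}
\end{remark}

\section{Blow-up for the Unsteady Euler Flow}

In the unsteady case there is no restriction on $H_*$. We first consider flows without vacuum.

\begin{theorem}[Failure of amplitude bounds]\label{thm:inflation}
Let $\gamma>1$ and $\rho_\infty,p_\infty>0$. There are a compact set of non-vacuum states and a constant $C_0$ with the following property. For every $N$, there are isentropic data with values in this set and with total variation at most $C_0$, for which \eqref{eq:unsteady} has a piecewise Lipschitz entropy solution on $0\le t\le1$, with one shock, such that
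\[
\inf\rho>0,\qquad\sup u>N.
\]
\end{theorem}

\begin{proof}
Take $\theta_0=0$, $\delta=1$, and $H_*=N+2$. Let $V$ be the Riemann solution with data $(\rho_\infty,-u_0,p_\infty)$ for $x<0$ and $(\rho_\infty,u_0,p_\infty)$ for $x>0$, where $u_0=H_\infty-h'$ and $0<h'<h$ is small. It consists of two rarefaction waves and a middle state with $H=h'$ and $u=0$.

Let $m=0$ be the central particle. For $m>0$ we have $w\equiv h'$, and $V$ is monotone beyond every $m_*>0$. Apply Proposition \ref{prop:main} at a point $P=(1,m_*)$ of the middle state. The data change by a monotone profile with $r$ constant and $0\le w\le1$, so they are bounded as stated, uniformly in $N$. By part (iv) of the proposition, $u=(w-r)/2>N$ near $P$.
\end{proof}

When a vacuum is present, infinitely many wedges can be placed along its edge.

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Let $\gamma>1$. Consider Riemann data with a non-vacuum left state $(\rho_\infty,u_\infty,p_\infty)$. Assume that the right state is either vacuum or a state $(\rho_R,u_R,p_R)$ with
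\[
u_R-u_\infty\ge\frac{2(c_\infty+c_R)}{\gamma-1}.
\]
For all $\varepsilon,t_*>0$, there is a continuous, monotone, isentropic perturbation of the left state, with supremum norm and total variation less than $\varepsilon$, for which \eqref{eq:unsteady} has an entropy solution on $0\le t<t_*$ such that:
\begin{enumerate}
\item[\rm(i)] For each $t'<t_*$, it is bounded and piecewise Lipschitz on $0\le t\le t'$.
\item[\rm(ii)] With the suprema taken over the region occupied by the gas,
\[
\lim_{t\uparrow t_*}\sup_xu(t,x)=\lim_{t\uparrow t_*}\sup_xT(t,x)=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta_0=w_\infty$. We perturb the wave \eqref{eq:fan} without moving its edge $x=\theta_0t$. The gas on the right, if any, is therefore unaffected. There are four steps.

\smallskip
{\bf 1.} {\it Comparison with the background.} Suppose that $b=0$ and $\theta_0\le w\le\theta_0+\delta$ along an $r$-characteristic which starts at the origin or on $t=0$. Then $r$ is constant along it, and $H$ lies in the interval
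\[
I=\tfrac12(\theta_0+r)+[0,\delta/2].
\]
If it starts at the origin, then $m/t$ is an average of $a(H)$, and hence $\bar H\in I$. If it starts on $t=0$, then $r=r_\infty$ and $m\ge a(H_\infty)t$, so again $\bar H=H_\infty\in I$. In both cases,
\begin{equation}\label{eq:compare}
|H-\bar H|\le\delta/2,\qquad r\ge2\bar H-\theta_0-\delta.
\end{equation}

\smallskip
{\bf 2.} {\it Choice of the parameters.} Let $\delta_1<1$ be small compared with $\varepsilon$, and put $\bar a=a(H_\infty+1)$. Given $\delta_j$, let $h_j$ be provided by Lemma \ref{lem:profile} for $\delta=\delta_j$ and $H_*=j$. Decrease it so that also $|\hat r+\theta_0|\le1$ for $V\in\cV_{h_j}$. Choose $m^j>0$, with $m^j\le m^{j-1}/8$ if $j>1$, so small that $\bar H(t_*,m^j)<h_j/2$. Set
\[
h_j'=\bar H(t_*,m^j/2),\qquad\delta_{j+1}=\tfrac12\min\{\delta_j,h_j'\},
\]
and
\begin{align*}
\cK_j&=\{h_j'/2\le H\le3h_j/4,\ |\theta-\theta_0|\le3h_j/4\},\\
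\cR_j&=[\theta_0,\theta_0+\delta_j]\times[h_j'-\theta_0,\,r_\infty+1].
\end{align*}
Consider any solution with $b=0$, values in $\cR_j$, $w_t\ge0$, and $r_t\le0$ in $\{m\ge m^j/2\}$, with $w$ constant on $t=t_*$ there. By \eqref{eq:lax}, it has a Lipschitz constant $L_j$ in $\{m\ge m^j\}$ that depends only on $\cR_j$ and $m^j$.

With these data and $d=\min\{1,h_j'/2\}$, fix $\eta_j$ and $\ell_j$ according to Proposition \ref{prop:main}. Take $\ell_j$ so small that the wedge at $P_j=(t_*,m^j)$ satisfies
\begin{equation}\label{eq:location}
\cW_j\subset\{m^j\le m\le2m^j,\ t\ge t_*-m^j/\bar a\}.
\end{equation}

\smallskip
{\bf 3.} {\it Finitely many wedges.} Fix $J$. Starting from \eqref{eq:fan}, we apply Proposition \ref{prop:main} successively at $P_J,P_{J-1},\dots,P_1$. We check its hypotheses at $P_j$, once the wedges with $j<i\le J$ have been inserted.

Outside these wedges, we have $b=0$, $w_t\ge0$, and $\theta_0\le w\le\theta_0+\delta_{j+1}$. Also $H\le H_\infty+1$ there, so the characteristic speeds $|dm/dt|$ are at most $\bar a$. Suppose that an $r$-characteristic meets one of the wedges, and let $\cW_i$ be the last one it meets. By \eqref{eq:location}, it stays in $m\le3m^i<m^j/2$ up to time $t_*$.

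Consequently, every $r$-characteristic that reaches $m\ge m^j/2$ avoids the wedges. It carries $r_t\le0$ and $r\le r_\infty$, and it satisfies \eqref{eq:compare} with $\delta=\delta_{j+1}$. In $\{m\ge m^j/2\}$, we thus have
\[
\tfrac32h_j'-\theta_0\le r\le r_\infty,
\]
and the state at $P_j$ lies in $\cK_j$. By Step 2, the flow is monotone beyond $m^j$ with Lipschitz constant $L_j$. So the proposition applies with the parameters $\eta_j$ and $\ell_j$, which do not depend on $J$. Denote the final solution by $U^J$.

\smallskip
{\bf 4.} {\it The limit.} For each $j$, the bounds on $U^J$ in $\{m\ge m^j\}$ are independent of $J$. Along a subsequence, the shocks converge uniformly, and $U^J$ converges locally uniformly in $\{m>0\}$ away from the limiting shocks. The limit $U$ is locally Lipschitz there and satisfies \eqref{eq:sys}, together with \eqref{eq:bc} for every wedge.

At $t=0$, we have $b=0$ and $r=r_\infty$, and $w$ is continuous and nondecreasing in $m$ with values in $[\theta_0,\theta_0+\delta_1]$. This is the required perturbation.

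Fix $t'<t_*$. By \eqref{eq:location}, only finitely many wedges meet $\{t\le t'\}$, so $U$ is bounded and piecewise Lipschitz there. For large $j$, \eqref{eq:compare} holds in $\{m\le m^j,\ t\le t'\}$ with $\delta=\delta_{j+1}$. Hence $(u,H)\to(\theta_0,0)$ as $m\to0$, for $0<t\le t'$. The edge of the gas is therefore $x=\theta_0t$. The fluxes of mass, momentum, energy, and entropy through a particle path are $0$, $p$, $pu$, and $0$, and they vanish as $m\to0$. So $U$, extended by vacuum, is an entropy solution. This proves (i).

By \eqref{eq:bc} and Proposition \ref{prop:wedge}(ii), the trace of $U$ on $t=t_*$ satisfies
\[
w\to\theta_0+2j,\qquad\limsup|r+\theta_0|\le1\qquad\text{as }m\downarrow m^j.
\]
Thus $u>\theta_0+j-1$ and $H>j-1$ at some point $(t_*,m)$ at which $U$ is continuous. The same inequalities hold at $(t,m)$ for all $t$ close to $t_*$. Since $j$ is arbitrary and $T$ is a constant multiple of $H^2$, (ii) follows.
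\end{proof}

\begin{remark}
{\rm If the right state is not vacuum, the data in Theorem \ref{thm:blowup} have bounded variation and are bounded away from vacuum. For the isentropic Euler equations with the same density and velocity, the invariant regions bound the velocity for all time. The blow-up is thus caused by the entropy that the shocks produce. It takes place at the edge of the vacuum, and the theorem makes no claim about solutions whose density stays bounded below.}
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma {\rm\ref{lem:form}}]
The equation of state gives
\[
\frac{dc}c=\frac{\gamma-1}{2\gamma}(d\log p+db).
\]
In the unsteady case, this is the identity for $dH$ in \eqref{eq:gnl}. In the steady case, Bernoulli's law and \eqref{eq:H} give
\begin{equation}\label{eq:dmu}
d\mu=\tan\mu\Big(1+\frac{2\sin^2\mu}{\gamma-1}\Big)\frac{dc}c,\qquad
d(H+\mu)=k^2\tan\mu\,\frac{dc}c.
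\end{equation}
Subtracting, we get $dH=\frac{2\sin\mu\cos\mu}{\gamma-1}\frac{dc}c$, which again yields the identity. Put $\Lambda=f/p$. Since $b_t=0$, system \eqref{eq:sys} is then equivalent to
\begin{equation}\label{eq:char}
D\theta+\Lambda Dp=0,\qquad\tilde D\theta-\Lambda\tilde Dp=0.
\end{equation}

In the unsteady case, the Lagrangian equations are $b_t=0$, $p_m=u_t$, and $u_m=-(1/\rho)_t=n^2p_t$. Since $\Lambda=n$, the last two are equivalent to \eqref{eq:char}. The signs in \eqref{eq:gnl} follow because $\rho c$ increases with $H$.

In the steady case, the Lagrangian equations are Bernoulli's law, $b_t=0$, and
\[
v_t+p_m=0,\qquad\Big(\frac1{\rho u}\Big)_t-\Big(\frac vu\Big)_m=0.
\]
Using $q_t=-p_t/(\rho q)$ and $\rho_t=p_t/c^2$, we rewrite these two equations as
\[
p_m=q\cos\theta\,\theta_t-\frac{\sin\theta}{\rho q}\,p_t,\qquad
\theta_m=\frac{\cos\theta\cot^2\mu}{\rho^2q^3}\,p_t-\frac{\sin\theta}{\rho q}\,\theta_t.
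\]
With $\Lambda=\cot\mu/(\rho q^2)$, the combinations $\theta_m\pm\Lambda p_m$ give \eqref{eq:char}.

The inequalities $n,\tilde n>0$ are equivalent to $|\theta|+\mu<\pi/2$. For fixed $r$ and $b$, we have $d\theta=dH$ and $d\log(\rho c)=k^2dc/c$. Hence, by \eqref{eq:dmu},
\[
-d\log n=\big(1+\tan(\theta+\mu)\tan\mu\big)k^2\frac{dc}c
=\frac{k^2\cos\theta}{\cos(\theta+\mu)\cos\mu}\,\frac{dc}c.
\]
Thus $n_w<0$. Replacing $\theta$ by $-\theta$ gives $\tilde n_r<0$.
\end{proof}

\end{document}
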